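\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title[H\"older spaces on graphs and nilpotent rigidity]{H\"older spaces on graphs, their characterization by the heat semigroup and nilpotent rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the graphs of bounded degree, with edges labelled by permutations, on which the H\"older spaces of every non-integer order are described by the heat semigroup, as they are on $\Z$. No symmetry and no volume bound are assumed. Nevertheless the answer is algebraic: such a graph is a finite cover of a coset graph of a nilpotent group, and a geometric condition singles out the covers that occur. These are also the graphs whose heat kernel satisfies the Euclidean $\ell^1$ estimates for differences of all orders.

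The estimates up to order three already force polynomial growth, but no finite number of them forces the nilpotent structure. Schauder estimates are given as an application.
\end{abstract}

\maketitle

\section{Introduction}

Write $\alpha=k+\beta$, with $k\in\N_0$ and $0<\beta<1$. A function on $\R^n$ belongs to the H\"older class $C^\alpha$ when its derivatives of order $k$ have increments $O(|z|^\beta)$. Taibleson \cite{Ta} and Stein \cite{St} found that this can be read off from the decay of the time derivatives of the heat semigroup, or of the Poisson semigroup. Their description reduces Schauder estimates to integrals in one variable, so one would like to know for which Laplacians it is true.

There are many positive answers. Folland \cite{Fo} treated stratified groups. Orders $\alpha<1$ are handled in \cite{BB,GP} on doubling spaces with suitable heat kernel bounds; the regularity of the kernel on such spaces is studied in \cite{GY}. The H\"older spaces on $\Z$ were introduced in \cite{CRSTV}. Abadias and De Le\'on-Contreras \cite{AD} characterized them at every order through the semigroups of the discrete Laplacian, and Besov spaces followed in \cite{ADM}. A central tool in \cite{AD}, obtained from Bessel functions, is that the differences of order $l$ of the heat kernel have $\ell^1$ norm $O(t^{-l/2})$.

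Estimates of higher order are known to be restrictive on groups. Ter Elst, Robinson and Sikora \cite{ERS} showed that a Lie group of polynomial growth has the Euclidean second order estimates only if it is a local direct product of a compact group and a nilpotent group. Discrete groups of polynomial growth were studied by Alexopoulos \cite{Al} and Dungey \cite{Du}. These works, which are the closest to ours, start from a homogeneous space of polynomial growth. Here we start from an arbitrary graph. Both the growth and the group will come out of the analysis.

To form differences of higher order one needs directions. A \emph{framed graph} is a countable set $X$ with permutations $\sigma_1,\dots,\sigma_d$ that generate a transitive group $\Gamma$, acting on the right. Let $F$ be the free group on these $d$ letters, and let $S$ consist of the $2d$ letters $\sigma_i^{\pm1}$. We join $x$ to $xs$ for $s\in S$, and denote by $\rho$ the graph distance. We put
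\[
\delta_sf(x)=f(xs)-f(x),\qquad \Delta=\sum_{s\in S}\delta_s,\qquad P_tf(x)=e^{t\Delta}f(x)=\sum_yp_t(x,y)f(y).
\]
Every connected graph of bounded degree can be framed by the involutions of a proper edge colouring. This doubles the edges and adds loops, so it only multiplies the Laplacian by $2$. The permutations are not required to be automorphisms, and the graph need not have any.

A \emph{difference of order $l$} is an operator $D=\delta_{s_1}\cdots\delta_{s_l}$. We write $\|\cdot\|$ for the supremum norm and $\|\nabla^lf\|=\max_D\|Df\|$. For $\alpha=k+\beta$ as above, $C^\alpha(X)$ is the space of functions with
\[
[f]_\alpha:=\max_{D\text{ of order }k}\ \sup_{x\ne y}\frac{|Df(x)-Df(y)|}{\rho(x,y)^\beta}<\infty .
\]
Fix $o\in X$. The space $\Lambda_H^\alpha(X)$ consists of the functions that are $O((1+\rho(o,\cdot))^\alpha)$ and satisfy
\[
[f]_{H,\alpha}:=\sup_{t>0}t^{m-\alpha/2}\|\partial_t^mP_tf\|<\infty,\qquad m=[\alpha/2]+1 .
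\]
For $X=\Z$ these are the spaces of \cite{AD}, and the kernel estimate proved there is
\begin{equation}\tag{$K_l$}
\sup_x\sum_y|Dp_t(x,y)|\le C_l\,t^{-l/2},\qquad t>0,\quad D\text{ of order }l .
\end{equation}
Here $D$ acts on $x$. Equivalently, $\|\nabla^lP_tf\|\le C_lt^{-l/2}\|f\|$.

Finally, let $N_\kappa=\gamma_{\kappa+1}F$ be the subgroup generated by the commutators of length $\kappa+1$. Thus $G_\kappa=F/N_\kappa$ is the free nilpotent group of step $\kappa$. Word length is denoted by $|\cdot|$. Our main result is the following classification.

\begin{theorem}\label{main}
For a framed graph $X$ the following are equivalent.
\begin{itemize}
\item[(A)] For every $\alpha>0$, $\alpha\notin\N$, we have $C^\alpha(X)=\Lambda^\alpha_H(X)$, with equivalent seminorms.
\item[(B)] The estimate $(K_l)$ holds for every $l\in\N$.
\item[(C)] There are $\kappa\in\N$ and $\varepsilon,C>0$ such that the orbits of $N_\kappa$ in $X$ are finite and
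\[
\rho(x,xw)\le C|w|^{1-\varepsilon},\qquad x\in X,\ w\in N_\kappa .
\]
\end{itemize}
\end{theorem}

Since $N_\kappa$ is normal, its orbits all have the same size and are permuted by $F$. The set of orbits is a coset space $H\backslash G_\kappa$. So (C) says that \emph{$X$ is a finite cover of a coset graph of a nilpotent group}, and that long commutators cannot pull its sheets far apart.

The condition holds for every such cover with fibres of bounded diameter, and in particular whenever $\Gamma$ is nilpotent. This includes the lattices $\Z^n$, the Heisenberg groups, and the discrete Grushin planes, where $\sigma_1(a,b)=(a+1,b)$ and $\sigma_2(a,b)=(a,b+a^j)$. If $\Gamma$ preserves no partition of $X$ into finite sets other than points, then (A) holds if and only if $\Gamma$ is nilpotent.

The first step of the proof has its own interest.

\begin{theorem}\label{growth}
If $(K_1)$, $(K_2)$ and $(K_3)$ hold, there are $C$ and $\nu\in\N$ such that $|B(x,r)|\le Cr^\nu$ for all $x\in X$ and $r\ge1$.
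\end{theorem}

For a group, polynomial growth gives a nilpotent structure by Gromov's theorem \cite{Gr}. There is no such theorem for graphs, and we do not use Gromov's theorem. In fact even a large amount of smoothness is not enough.

\begin{theorem}\label{finite}
For every $L\in\N$ there is a framed graph that satisfies $(K_l)$ for all $l\le L$ and on which every $N_\kappa$ has infinite orbits.
\end{theorem}

As on $\Z$, the semigroup description gives regularity results at once.

\begin{theorem}[Schauder estimates]\label{schauder}
Let $X$ satisfy the conditions of Theorem \ref{main}, and let $\alpha>0$, $\alpha\notin\N$.
\begin{itemize}
\item[(i)] If $u=O((1+\rho(o,\cdot))^{\alpha+2})$ and $\Delta u\in C^\alpha(X)$, then $[u]_{\alpha+2}\le C[\Delta u]_\alpha$.
\item[(ii)] If $0<b<1$, $\alpha+2b\notin\N$ and $u$ is bounded, then $[u]_{\alpha+2b}\le C[(-\Delta)^bu]_\alpha$.
\end{itemize}
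\end{theorem}

Let us describe the proof of (B)$\Rightarrow$(C), which is the core of the paper. Third differences and positivity bound the Fisher information of the heat kernel, hence its entropy, hence the volume. Polynomial growth then forces long commutators to have finite order, so smooth functions hardly see them. The difficulty is that this says nothing about their conjugates by long words. To handle these we show that translation by a word of length $R$ preserves smoothness at scale $R$ (Proposition \ref{propagation}). A quantitative filling of loops in $G_\kappa$ completes the argument.

Several ideas are borrowed. The bound for the Fisher information is a discrete relative of the inequalities of Lions and Villani \cite{LV} for square roots. Entropy increments are a standard tool, see \cite{BDKY}. Polynomial growth of graphs has recently been derived from curvature conditions in \cite{GHH,BCH}. Proposition \ref{propagation} plays the role that Nelson's integrability theorem \cite{Ne} plays for representations of Lie algebras, and its proof is a vanishing viscosity argument. Lemma \ref{nilkernel} is essentially known from \cite{Al,Du}, and we include a proof.

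Section \ref{sec2} collects the kernel estimates and proves Theorem \ref{growth}. Section \ref{sec3} is devoted to Theorem \ref{main}, and Section \ref{sec4} to Theorems \ref{schauder} and \ref{finite}. The letters $C$ and $c$ stand for positive constants whose value may vary. They may depend on the graph and on fixed exponents, but not on times, scales or functions.

\section{The discrete Gaussian semigroup}\label{sec2}

\subsection{Some known results}

The semigroup is given by $P_tf(x)=\E f(xW_t)$. Here $W_t$ is a random word with a Poisson number of letters, of mean $2dt$, chosen uniformly and independently in $S$. The kernel $p_t$ is positive and symmetric. We put
\[
\Theta_t(x,y)=\sum_z|p_t(x,z)-p_t(y,z)| .
\]

By the Carne--Varopoulos inequality \cite{Ca}, the probability of going from $x$ to $y$ in $n$ steps is at most $2e^{-\rho(x,y)^2/2n}$. Suppose that balls have at most $Cr^\nu$ points. Summing over $n\le4dt$ and over $y\in B(x,4dt)$, and adding the Poisson tail, we get for all $\eta>0$ and $j\in\N$
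\begin{equation}\label{tail}
\mathbb P\big(\rho(x,xw)>t^{1/2+\eta}\text{ for some prefix $w$ of }W_t\big)\le Ct^{-j},\qquad t\ge1 .
\end{equation}

We need three facts about $G=G_\kappa$.

\smallskip
\noindent(N1) The group $G$ is a lattice in the free nilpotent Lie group of step $\kappa$, and its generators are exponentials of vectors in the first layer. The length $|g|$ is comparable to $\sum_i|(\log g)_i|^{1/i}$, where $(\log g)_i$ is the component in the $i$-th layer \cite{Gu}. Hence $|h^n|\le C_h|n|^{1/i}$ for $h\in\gamma_iG$, and the image of $g\in\gamma_iG$ in the free abelian group $\gamma_iG/\gamma_{i+1}G$ has size $O(|g|^i)$. Since $\log(y^{-1}gy)=e^{-\operatorname{ad}\log y}\log g$, the conjugate $g^y=y^{-1}gy$ satisfies
\begin{equation}\label{conj}
|g^y|\le C\big(|g|+|g|^{1/\kappa}|y|^{1-1/\kappa}\big).
\end{equation}

\noindent(N2) Regard $\delta_s=s-1$ and $\Delta$ as elements of the convolution algebra $\ell^1(G)$, and let $\mu=1+\Delta/4d$. By \cite[Theorem 5.1]{HS},
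\[
\mu^n(g)+\sqrt n\,|\mu^n(gs)-\mu^n(g)|\le C|B_G(\sqrt n)|^{-1}e^{-c|g|^2/n}.
\]
Put $q_t=e^{t\Delta}\in\ell^1(G)$ and consider the submultiplicative norms
\[
\|a\|_{t,M}=\sum_g|a(g)|\Big(1+\frac{|g|}{\sqrt{1+t}}\Big)^M .
\]
Averaging over a Poisson number of steps and using the symmetry of $q_t$, we obtain for every $M$
\begin{equation}\label{hs}
\|q_t\|_{t,M}\le C,\qquad \|\delta_sq_t\|_{t,M}+\|q_t\delta_s\|_{t,M}\le C(1+t)^{-1/2}.
\end{equation}

\noindent(N3) Fix a finite presentation of $G$ on the letters of $F$. Gersten, Holt and Riley \cite{GHR} proved that a null-homotopic word of length $n$ can be filled with area $O(n^{\kappa+1})$ and, at the same time, with filling length $O(n)$. Hence every $w\in N_\kappa$ with $|w|\le n$ is a product in $F$ of at most $Cn^{\kappa+1}$ conjugates $u^{-1}r^{\pm1}u$ of relators, with $|u|\le Cn$.

\subsection{A Taylor formula}

The group algebra $\R\Gamma$ acts on functions by $gf(x)=f(xg)$, so that $\delta_s=s-1$. Let $I$ be its augmentation ideal. The identity
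\begin{equation}\label{tel}
s_1\cdots s_n-1=\sum_{i=1}^ns_1\cdots s_{i-1}\delta_{s_i}
\end{equation}
shows that $I^m$ is spanned by the products $gD$, with $D$ of order $m$, and that $\R\Gamma/I^m$ has finite dimension. In particular
\begin{equation}\label{ideal}
\|af\|\le C_a\|\nabla^mf\|,\qquad a\in I^m .
\end{equation}
We have $\Delta=-\sum_i\delta_{\sigma_i^{-1}}\delta_{\sigma_i}\in I^2$. Also $w-1\in I^{\kappa+1}$ for $w\in N_\kappa$, because
\[
g^{-1}h^{-1}gh-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big).
\]
In the next lemma we allow $\beta=1$, in which case $[f]_{k+1}=\|\nabla^{k+1}f\|$.

\begin{lemma}\label{taylor}
Let $\alpha=k+\beta$ with $0<\beta\le1$, and let $\pi$ be a linear projection of $\R\Gamma$ with kernel $I^{k+1}$. Then, for $g\in\Gamma$,
\[
|\pi g|\le C(1+|g|)^k,\qquad \|(g-\pi g)f\|\le C(1+|g|)^\alpha[f]_\alpha .
\]
Consequently $\|af\|\le C[f]_\alpha\sum_g|a(g)|(1+|g|)^\alpha$ for all $a\in I^{k+1}$.
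\end{lemma}

\begin{proof}
Write $g=s_1\cdots s_n$ with $n=|g|$, and put $b=\sum_{l\le k}\sum_{i_1<\dots<i_l}\delta_{s_{i_1}}\cdots\delta_{s_{i_l}}$. If $k\ge1$, iterating \eqref{tel} gives
\[
g-b=\sum_{i_1<\dots<i_k}(s_1\cdots s_{i_1-1}-1)\,\delta_{s_{i_1}}\cdots\delta_{s_{i_k}}.
\]
If $k=0$, then $b=1$. In both cases $\pi g=\pi b$ and $\|(g-b)f\|\le n^\alpha[f]_\alpha$.

Now $b$ is a sum of at most $(1+n)^k$ differences $D$, taken from a finite list. For each of them \eqref{ideal} gives $\|(D-\pi D)f\|\le C\|\nabla^{k+1}f\|\le C[f]_\alpha$. The lemma follows.
\end{proof}

Taking $\beta=1$ and $a=Dg$, and then averaging over $g=W_\theta$, we get the crude bounds
\begin{equation}\label{crude}
\|\nabla^m(gf)\|\le C(1+|g|)^m\|\nabla^mf\|,\qquad \|\nabla^mP_\theta f\|\le C(1+\theta)^m\|\nabla^mf\| .
\end{equation}

\subsection{The heat kernel of a free nilpotent group}

\begin{lemma}\label{nilkernel}
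On $G=G_\kappa$ we have, for all $m$, $M$ and every difference $D$ of order $l$,
\[
\|\Delta^mq_t\|_{t,M}\le C(1+t)^{-m},\qquad \|Dq_t\|_1\le C(1+t)^{-l/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{hs}, since $\Delta q_{2t}=-\sum_i(q_t\delta_{\sigma_i^{-1}})(\delta_{\sigma_i}q_t)$ and $\Delta^mq_t=(\Delta q_{t/m})^m$.

Put $R=\sqrt{1+t}$. We claim that for each $j$ there is $M_j$ such that, if $|g_1|,\dots,|g_j|\le r$ and $y\in G$,
\begin{equation}\label{many}
\|(g_1^y-1)\cdots(g_j^y-1)q_t^j\|_1\le C(r/R)^{j/\kappa}(1+|y|/R)^{M_j}.
\end{equation}
This is trivial if $j=0$ or $r>R$. Otherwise let $b=(g_j^y-1)q_t$. By \eqref{tel}, \eqref{conj} and \eqref{hs},
\[
\|b\|_{t,M}\le C(r/R)^{1/\kappa}(1+|y|/R)^{M+1}.
\]
The element in \eqref{many} equals $\sum_zb(z)\,z\,(g_1^{yz}-1)\cdots(g_{j-1}^{yz}-1)q_t^{j-1}$, so the claim follows by induction on $j$.

Take a smooth compactly supported function $\chi\ge0$ on the Lie group, equal to $1$ near the identity. For $r\ge1$ dilate it by $r$, restrict it to $G$ and normalize it to a probability $\psi_r$. Applying $D$ to the dilated function means taking a mixed difference of $\chi$ with $l$ steps of size $1/r$. Hence $\|D\psi_r\|_1\le Cr^{-l}$, and $\psi_r$ is supported in $B_G(Cr)$.

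Let $r_i=2^{-i}R$ for $0\le i\le n$, where $1\le r_n<2$. Put $E_0=1$ and $E_{i+1}=(1-\psi_{r_i})E_i$, so that
\[
1=\sum_{i=0}^n\psi_{r_i}E_i+E_{n+1}.
\]
Each $E_i$ has norm at most $2^i$ and is supported in $B_G(CR)$. Take $j=\kappa(l+2)$ and apply \eqref{many} to the $j$ leftmost factors of $E_i$, with $y$ in the support of $E_{i-j}$. This gives $\|E_iq_t^j\|_1\le C2^{-i(l+1)}$, a bound which is trivial for $i<j$. Therefore
\[
\|Dq_{jt}\|_1\le C\sum_{i=0}^n(2^i/R)^l\,2^{-i(l+1)}+C2^{-n(l+1)}\le CR^{-l}.\qedhere
\]
\end{proof}

\subsection{Kernel estimates and volume growth}

\begin{lemma}\label{fisher}
If $(K_2)$ and $(K_3)$ hold, then
\[
\sum_y\frac{(p_t(xs,y)-p_t(x,y))^2}{p_t(x,y)}\le\frac Ct,\qquad x\in X,\ s\in S,\ t\ge1 .
\]
\end{lemma}

\begin{proof}
Put $R=\sqrt t$ and $\mu_i(y)=p_t(xs^i,y)$, and let $\partial$ be the forward difference in $i$. Newton's formula gives
\[
\mu_n=\mu_0+n\,\partial\mu_0+\tbinom n2\partial^2\mu_0+e_n,\qquad \|\partial^2\mu_0\|_1\le CR^{-2},\quad\|e_n\|_1\le Cn^3R^{-3}.
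\]
Consider a point $y$ at which $b=\mu_0-\mu_1$ is positive. Let $n$ be the least power of $2$ such that $nb\ge2\mu_0$, so that $nb<4\mu_0$. If $n>R$, then $b^2/\mu_0\le16\mu_0/R^2$. If $n\le R$, we use $\mu_n\ge0$ to get $nb\le n^2|\partial^2\mu_0|+2|e_n|$, and hence
\[
b^2/\mu_0\le4b/n\le4|\partial^2\mu_0|+8n^{-2}|e_n| .
\]
Sum over these $y$ and over the powers of two $n\le R$. Then repeat the argument with $(xs,s^{-1})$ in place of $(x,s)$. We obtain
\begin{equation}\label{hell}
\sum_y\frac{(\mu_1-\mu_0)^2}{\max\{\mu_0,\mu_1\}}\le\frac Ct .
\end{equation}

It remains to replace the maximum by $\mu_0$. The heat equation gives $\mu_1\le2d\mu_0+\partial_t\mu_0$. Where $\partial_t\mu_0\le\mu_0$, the maximum is at most $(2d+1)\mu_0$. Elsewhere $|\mu_1-\mu_0|\le(2d+1)\partial_t\mu_0$.

Let $\ell$ be the number of letters of $W_t$. Differentiating the Poisson weights gives $\partial_t\mu_0(y)=\E[(\ell/t-2d)\mathbf 1_{\{xW_t=y\}}]$. By the Cauchy--Schwarz inequality,
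\[
\sum_y(\partial_t\mu_0)^2/\mu_0\le\operatorname{Var}(\ell)/t^2=2d/t.
\]
Together with \eqref{hell}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $h_t(x)=-\sum_yp_t(x,y)\log p_t(x,y)$. If $r=\rho(x,y)$, then $p_t(x,y)\ge e^{-2dt}t^r/r!$, while $p_t$ and $\partial_tp_t$ have Poisson tails. So this series and its derivative converge uniformly in $x$ and locally uniformly in $t>0$. A direct computation, the inequality $\log u\le u-1$ and Lemma \ref{fisher} give
\[
(\partial_t-\Delta)h_t(x)=\sum_{s\in S}\sum_yp_t(xs,y)\log\frac{p_t(xs,y)}{p_t(x,y)}\le\frac Ct,\qquad t\ge1 .
\]
By Duhamel's formula, $h_t(x)\le C_0\log t$ for all $x$ and all $t\ge2$.

The set $A=\{y:p_t(x,y)\ge t^{-4C_0}\}$ has at most $t^{4C_0}$ points, and $P_t\mathbf 1_A(x)\ge3/4$ by Markov's inequality. By $(K_1)$ we have $P_t\mathbf 1_A\ge1/2$ on $B(x,c\sqrt t)$. Since $p_t$ is symmetric,
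\[
\tfrac12|B(x,c\sqrt t)|\le\sum_zP_t\mathbf 1_A(z)=|A|\le t^{4C_0}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{From the characterization to the kernel estimates}

Assume (A). We first prove that
\[
\mathcal B(t):=t\|\Delta P_t\|_{\ell^\infty\to\ell^\infty}
\]
is bounded. Let $\|f\|\le1$. As $[f]_{1/2}\le2$, we have $\mathcal B(t)\le Ct^{1/4}$.

Suppose that $\mathcal B(t)\le A(1+t)^\eta$ for all $t$, where $A\ge1$ and $0<\eta\le1/4$. Then $[P_tf]_{H,1/2}\le2At^{\eta-1/4}$ for $t\ge1$. Every function $v$ satisfies $[v]_{1/4}^2\le2\|v\|[v]_{1/2}$. Using (A) at both exponents,
\[
t^{7/8}\|\Delta P_{2t}f\|\le[P_tf]_{H,1/4}\le C[P_tf]_{H,1/2}^{1/2}\le CA^{1/2}t^{\eta/2-1/8}.
\]
Thus $\mathcal B(t)\le C_0A^{1/2}(1+t)^{\eta/2}$ for all $t$, with $C_0\ge1$ independent of $A$ and $\eta$. Iterating, $\mathcal B\le C_0^2$.

It follows that $\|\Delta^mP_tf\|\le Ct^{-m}$ for every $m$. Hence $[P_tf]_\alpha\le C[P_tf]_{H,\alpha}\le Ct^{-\alpha/2}$ for every $\alpha\notin\N$.

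We now prove $(K_l)$ by induction, starting from the trivial $(K_0)$. Let $v=DP_tf$, with $D$ of order $l-1$. Comparing $\delta_sv(x)$ with the mean of $\delta_sv(xs^i)$ over $0\le i<n$, we get
\[
\|\delta_sv\|\le\frac2n\|v\|+n^{1/2}[P_tf]_{l+1/2}\le\frac Cn\,t^{-(l-1)/2}+Cn^{1/2}t^{-l/2-1/4}.
\]
For $t\ge1$ take $n=\lceil\sqrt t\,\rceil$. For $t<1$ the estimate is trivial. This proves (B).

\subsection{From the kernel estimates to the geometry}

Assume (B). Let $\nu$ be given by Theorem \ref{growth}, and put $\kappa=2\nu$, $N=N_\kappa$ and $G=G_\kappa$.

\begin{lemma}\label{torsion}
Every $w\in N$ acts on $X$ with finite order, and $w-1\in I^m$ for all $m$.
\end{lemma}

\begin{proof}
Since $w-1\in I^{\kappa+1}$, we have $\Theta_t(x,xw)\le C_wt^{-\nu-1/2}$ for all $x$. The walk makes at most $8dt$ jumps with probability at least $3/4$, so $\Theta_t(x,y)<1$ implies $\rho(x,y)\le16dt$.

Let $L=\max_x|B(x,16dt)|\le Ct^\nu$, and fix $t$ so large that $LC_wt^{-\nu-1/2}<1$. The points $x,xw,\dots,xw^L$ then lie in $B(x,16dt)$, and two of them coincide. So $w^n=1$ in $\Gamma$, with $n=L!$.

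The binomial formula now gives $w-1=(w-1)^2Q(w)$ for a polynomial $Q$. Iterating this identity proves the second assertion.
\end{proof}

Smoothness at scale $R\ge1$ will be measured by
\[
\|f\|_{(m,R)}=\max_{0\le l\le m}R^l\|\nabla^lf\| .
\]
For $|g|\approx R$, the bound \eqref{crude} gives no decay at all for $\nabla^j(gf)$. We shall first insert a little diffusion after each letter of $g$, and then remove it.

\begin{lemma}\label{viscous}
For every $j\in\N$ there is $m$ with the following property. Let $K\ge1$, $\tau=R^{1/2}$ and
\[
U=P_\theta\,s_1P_\tau\,s_2P_\tau\cdots s_nP_\tau,\qquad0\le\theta\le\tau,\quad0\le n\le KR,\quad s_i\in S .
\]
Then $\|\nabla^jUf\|\le C_{j,K}R^{-j}\|f\|_{(m,R)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a weak bound.} For every $U$ of this form and every $p$,
\begin{equation}\label{weak}
\|\nabla^pUf\|\le CR^{-p/12}\|f\|_{(p,R)} .
\end{equation}
If $n=0$ this follows from \eqref{crude}. If $\theta\ge\tau^{1/3}$ it follows from $(K_p)$. In the remaining case, \eqref{crude} and $(K_p)$ bound the left side by $C\tau^{p/3}\tau^{-p/2}\|f\|$.

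\emph{Step 2: a Lie algebra.} Put $q=12j$ and $m=12(q\kappa+2)$. We work in $\R\Gamma/I^m$, where $\log s$ is a finite sum. Let $\g$ be the Lie algebra generated by the elements $\log s$, $s\in S$, and let $\g=\g_1\supset\g_2\supset\cdots$ be its lower central series.

Given $\kappa+1$ letters $s_i$, the iterated group commutator of the elements $\exp(t_i\log s_i)$ is a polynomial in $(t_i)$. By Lemma \ref{torsion} it equals $1$ at all integer points, hence everywhere. Its coefficient of $t_1\cdots t_{\kappa+1}$ is the iterated Lie bracket of the $\log s_i$. Therefore $\g_{\kappa+1}=0$.

Let $V^{(p)}$ be the span of the products $Z_1\cdots Z_r$ with $1\le r\le q$, $Z_i\in\g_{e_i}$ and $\sum e_i\ge p$. Put $V=V^{(1)}$. Then
\[
V^{(p)}\subset I^p/I^m,\qquad V^{(q\kappa+1)}=0,\qquad b^s-b\in V^{(p+1)}\ \text{ for }b\in V^{(p)},
\]
where $b^s=s^{-1}bs$. Choose complements $V^{(p)}=V_p\oplus V^{(p+1)}$ and Euclidean norms on them. For $b=\sum b_p\in V$ define
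\[
|b|_R^2=\sum_pR^{-2p}|b_p|^2,\qquad\text{so that}\quad|b|_1\le R^{q\kappa}|b|_R .
\]
It is essential that the exponent $q\kappa$ is much smaller than $m$.

The map $T_sb=b^s-b$ has norm at most $C/R$ for $|\cdot|_R$. Moreover $T_s+T_{s^{-1}}=-T_sT_{s^{-1}}$. Expanding $\sum_s|b+T_sb|_R^2$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{ad}
|b^s|_R\le(1+C/R)|b|_R,\qquad\sum_{s\in S}|b^s|_R\le(2d+C/R^2)|b|_R .
\end{equation}

\emph{Step 3: Gronwall's inequality.} Choose a linear lift $b\mapsto\tilde b$ from $V$ to $\R\Gamma$ that sends $V_p$ into $I^p$. Define a continuous seminorm on $\ell^\infty(X)$ by
\[
\Phi(v)=\sup\{\|\tilde bv\|:|b|_R\le1\}.
\]
By \eqref{ideal}, $\Phi(f)\le C\|f\|_{(m,R)}$. The element $\tilde b\,s-s\,\widetilde{b^s}$ belongs to $I^m$ and depends linearly on $b$. Hence, for $|b|_R\le1$,
\[
\|\tilde b\,sv\|\le|b^s|_R\,\Phi(v)+CR^{q\kappa}\|\nabla^mv\| .
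\]
Combine this with \eqref{ad} and with $P_h=(1-2dh)+h\sum_ss+O(h^2)$. We obtain
\begin{align*}
\Phi(sv)&\le(1+C/R)\Phi(v)+CR^{q\kappa}\|\nabla^mv\|,\\
\frac{d}{d\theta}\Phi(P_\theta v)&\le CR^{-2}\Phi(P_\theta v)+CR^{q\kappa}\|\nabla^mP_\theta v\|,
\end{align*}
the second for the upper right derivative.

We apply these inequalities along the product $U$, from right to left. There are at most $KR$ letters, and the total time is at most $(K+1)R^{3/2}$. So the growth factors have bounded product. Every intermediate function is covered by \eqref{weak}. Therefore
\[
\Phi(Uf)\le C\Phi(f)+CR^{3/2+q\kappa-m/12}\|f\|_{(m,R)}\le C\|f\|_{(m,R)} .
\]

Finally, let $D$ have order $j$. Expanding $\delta_s=e^{\log s}-1$, we find $a\in V^{(j)}$ with $D-\tilde a\in I^q$. Since $|a|_R\le CR^{-j}$, \eqref{ideal} and \eqref{weak} give
\[
\|DUf\|\le CR^{-j}\Phi(Uf)+C\|\nabla^qUf\|\le CR^{-j}\|f\|_{(m,R)}.\qedhere
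\]
\end{proof}

\begin{proposition}\label{propagation}
For every $j$ there is $m$ such that, for all $K,R\ge1$ and $|g|\le KR$,
\[
\|\nabla^j(gf)\|\le C_{j,K}R^{-j}\|f\|_{(m,R)} .
\]
\end{proposition}

\begin{proof}
We prove by induction on $p$ that the bound holds with $R^{-j}+R^{-p/2}$ in place of $R^{-j}$, for some $m=m(j,p)$. The case $p=0$ is trivial, and $p=2j$ gives the proposition.

Let $g=s_1\cdots s_n$ and $U_i=s_{i+1}P_\tau\cdots s_nP_\tau$, with $\tau=R^{1/2}$ and $U_n=1$. Telescoping,
\[
gf=U_0f+\sum_{i=1}^ns_1\cdots s_i\,f_i,\qquad f_i=(1-P_\tau)U_if=-\int_0^\tau\Delta P_\theta U_if\,d\theta .
\]
Let $m'=m(j,p)$. Recall that $\Delta$ is a sum of differences of order two. By Lemma \ref{viscous} there is $m$ such that
\[
\|\nabla^jU_0f\|\le CR^{-j}\|f\|_{(m,R)},\qquad\|f_i\|_{(m',R)}\le C\tau R^{-2}\|f\|_{(m,R)} .
\]
Apply the induction hypothesis to each $f_i$. As $n\tau R^{-2}\le KR^{-1/2}$, we obtain the assertion for $p+1$.
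\end{proof}

We can now control all the words of $N$. For every $p$ there is $m$ such that
\begin{equation}\label{words}
\|wf-f\|\le C_{p,K}R^{-p}\|f\|_{(m,R)},\qquad w\in N,\quad|w|\le KR .
\end{equation}
Indeed, by (N3) the left side is bounded by a sum of $O(R^{\kappa+1})$ terms $\|(r^{\pm1}-1)uf\|$, where $r$ is a relator and $|u|\le CKR$. By Lemma \ref{torsion} and \eqref{ideal}, each term is at most $C\|\nabla^j(uf)\|$, for any fixed $j$. It suffices to use Proposition \ref{propagation} with $j=p+\kappa+1$.

The next lemma turns such bounds into bounds for distances.

\begin{lemma}\label{separate}
Let $m\in\N$, $\varepsilon=1/(4m)$ and $C_1>0$. Suppose that $R$ is large enough, and that
\[
|f(x)-f(y)|\le C_1R^{-1}\|f\|_{(m,R)}
\]
for all bounded $f$. Then $\rho(x,y)\le2R^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Take $t=R^{2-4\varepsilon}$ and $f=P_t\mathbf 1_{B(x,R^{1-\varepsilon})}$. By (B), $\|f\|_{(m,R)}\le CR^{1/2}$, so that $|f(x)-f(y)|\le CR^{-1/2}$. If $\rho(x,y)>2R^{1-\varepsilon}$, then \eqref{tail} gives $f(x)\ge3/4$ and $f(y)\le1/4$ for large $R$. This is a contradiction.
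\end{proof}

\begin{proof}[Proof of \textup{(B)}$\Rightarrow$\textup{(C)}]
Apply \eqref{words} with $p=K=1$ and $R=|w|$. Lemma \ref{separate} gives $\rho(x,xw)\le C|w|^{1-\varepsilon}$ for all $x\in X$ and $w\in N$.

It remains to show that the orbit $xN$ is finite. Let $H$ be the image in $G$ of the stabilizer $F_x$ of $x$. We claim that there is a finite set $\Sigma\subset H$ with the following property. Every $g\in H$ with $|g|\le R$ is a product of $O(R^\kappa)$ elements of $\Sigma$, and all the partial products have length $O(R)$.

To see this, put $H_i=H\cap\gamma_iG$. The group $H_i/H_{i+1}$ embeds in $\gamma_iG/\gamma_{i+1}G$, so it is free abelian of finite rank. Lift a basis of it to elements $h_{i,a}\in H_i$. If $g\in H_i$ has length $O(R)$, then (N1) gives $g=\big(\prod_ah_{i,a}^{n_a}\big)g'$, with $n_a=O(R^i)$ and $g'\in H_{i+1}$. By (N1) again, $g'$ and all the partial products have length $O(R)$. Using $i=1,\dots,\kappa$ in turn proves the claim.

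Now let $y\in xN$ and $R=\rho(x,y)\ge1$. Write $y=xw$ with $|w|=R$. Then $w\in F_xN$, so its image lies in $H$. By the claim, this is the image of a product $h_1\cdots h_L$, where $L\le CR^\kappa$ and the $h_i$ belong to a fixed finite subset of $F_x$. Moreover each $h_i\cdots h_L$ is congruent modulo $N$ to a word $w_i$ of length $O(R)$. We take $w_1=w$ and $w_{L+1}=1$.

The words $v_i=w_i^{-1}h_iw_{i+1}$ belong to $N$ and have length $O(R)$. Since $h_i$ fixes $x$, we have $xw_iv_i=xw_{i+1}$. So \eqref{words}, with $p=\kappa+1$, gives
\[
|f(y)-f(x)|\le\sum_{i=1}^L\|v_if-f\|\le CR^{-1}\|f\|_{(m,R)},
\]
where $C$ depends on $x$ but not on $y$. For large $R$, Lemma \ref{separate} would give $R\le2R^{1-1/(4m)}$, which is false. Hence $R$ is bounded and $xN$ is finite.
\end{proof}

\subsection{From the geometry to the kernel estimates}\label{back}

Assume (C), with $\varepsilon<1$. The condition persists when $\kappa$ is increased. Put $N=N_\kappa$, $G=G_\kappa$ and $\eta=\varepsilon/4$, and let $J$ be the common size of the orbits of $N$. For each $g\in G$ fix a shortest word $\hat g$ that represents it. For a word $w$, we denote by $\hat w$ the word fixed for its image in $G$.

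Write $x\sim_ny$ if $y$ can be reached from $x$ by applying, one after another, words of $N$ of length at most $n$. At most $J-1$ steps are needed, so the classes of $\sim_n$ have diameter at most $CJn^{1-\varepsilon}$. In particular,
\begin{equation}\label{diam}
\text{if $t\ge1$ and $n=t^{1/2+\eta}$, the classes of $\sim_{15n}$ have diameter at most $Ct^{1/2-\eta}$.}
\end{equation}

Call a word \emph{$n$-good} if all its prefixes have length at most $n$ in $G$. Apply \eqref{tail} to the Cayley graph of $G$. For $n$ as in \eqref{diam} and $\theta\le t$, the word $W_\theta$ is $n$-good except with probability $O(t^{-j})$, for every $j$.

If $n\ge1$ and $w=s_1\cdots s_L$ is $n$-good, then
\begin{equation}\label{good}
xw\sim_{5n}x\hat w,\qquad\text{and}\qquad x\sim_{10n}y\ \Longrightarrow\ xw\sim_{15n}yw .
\end{equation}
Indeed, let $u_i=s_{i+1}\cdots s_L$, so that $|\hat u_i|\le2n$. Consecutive points $xs_1\cdots s_i\hat u_i$ differ by the word $\hat u_{i-1}^{-1}s_i\hat u_i\in N$, which proves the first relation. The second follows from it, because conjugation by $\hat w$ increases lengths by at most $2n$.

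\begin{lemma}\label{overlap}
There are $c,C>0$ such that $\Theta_\tau(x,y)\le2(1-c)$ whenever $r\ge1$, $\rho(x,y)\le r$ and $\tau\ge Cr^{2+2\eta}$.
\end{lemma}

\begin{proof}
Write $y=xh$ with $|h|\le r$, and put $\tau'=r^{2+2\eta}$ and $n=(\tau')^{1/2+\eta}$. By \eqref{tel} and \eqref{hs}, $\|(h-1)q_{\tau'}\|_1\le Cr^{-\eta}$. So we can couple two copies $W,W'$ of $W_{\tau'}$ in such a way that, except with probability $Cr^{-\eta}$, both are $n$-good and $hW=W'$ in $G$.

On this event $hW$ is $2n$-good, and \eqref{good} gives $yW\sim_{10n}xW'$. By \eqref{diam}, the two walks are then at distance at most $Cr^{1-\eta}$. This is at most $r/2$ if $r\ge r_0$, for a suitable constant $r_0$.

Repeat the construction with $r/2,r/4,\dots$, until the bound for the distance is less than $r_0$. The total time is $O(r^{2+2\eta})$. If $r_0$ is large, all the stages succeed with probability at least $1/2$. Two walks at distance less than $r_0$ coincide one unit of time later with probability at least $c(r_0)>0$. Since $\Theta_\tau$ is nonincreasing in $\tau$, the lemma follows.
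\end{proof}

\begin{lemma}\label{decay}
Let $t\ge1$, $n=t^{1/2+\eta}$ and $x\sim_{10n}y$. Then $\Theta_t(x,y)\le C_jt^{-j}$ for every $j$.
\end{lemma}

\begin{proof}
For $\theta\le t$ let $\mu_\theta=p_\theta(x,\cdot)-p_\theta(y,\cdot)$. Drive both walks by the same word. By \eqref{good}, $\mu_\theta=\mu'+\mu''$, where $\|\mu''\|_1\le Ct^{-j}$ and $\mu'$ has sum zero on each class of $\sim_{15n}$.

Thus $\mu'$ is a nonnegative combination of functions $\mathbf 1_{x'}-\mathbf 1_{y'}$ with $x'\sim_{15n}y'$, and the coefficients have sum $\|\mu'\|_1/2$. By \eqref{diam}, Lemma \ref{overlap} applies to all these pairs with $\tau=Ct^{1-\eta}$. Hence
\[
\|\mu_{\theta+\tau}\|_1\le(1-c)\|\mu_\theta\|_1+Ct^{-j}.
\]
It only remains to iterate this inequality $[t/\tau]=[t^\eta/C]$ times.
\end{proof}

\begin{proof}[Proof of \textup{(C)}$\Rightarrow$\textup{(B)}]
Let $t$ be large and $n=t^{1/2+\eta}$. Denote by $\Pi$ the averaging over the classes of $\sim_{10n}$. Let $a=\sum_wa(w)w$ be a fixed finite combination of words. For every $v$ in the range of $\Pi$, of at most polynomial growth,
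\begin{equation}\label{transfer}
aP_tv(x)-\sum_{g\in G}(aq_t)(g)\,v(x\hat g)=\sum_wa(w)\,\E\big[v(xwW_t)-v(x\widehat{wW_t})\big].
\end{equation}
By \eqref{good}, the expression in brackets vanishes when $W_t$ is $n$-good.

Let $\|f\|\le1$ and $v=\Pi P_tf$, and let $D$ have order $l$. Lemma \ref{decay} gives $\|P_tf-v\|\le Ct^{-l}$. From \eqref{transfer} and Lemma \ref{nilkernel} we get
\[
\|DP_{2t}f\|\le\|DP_tv\|+Ct^{-l}\le\|Dq_t\|_1+Ct^{-l}\le Ct^{-l/2}.
\]
For bounded $t$ there is nothing to prove.
\end{proof}

\subsection{The characterization of the H\"older spaces}

We now assume (B) and (C), which we know to be equivalent, and prove (A). Let $\alpha=k+\beta\notin\N$ and $m=[\alpha/2]+1$, so that $2m\ge k+1$.

\begin{proof}[Proof that $\Lambda_H^\alpha\subset C^\alpha$]
Let $f\in\Lambda_H^\alpha$. Take $D$ of order $k$ and $g\in\Gamma$, and put $a=(g-1)D\in I^{k+1}$. Taylor's formula in time gives
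\[
af=\sum_{i<m}\frac{(-T)^i}{i!}\,a\Delta^iP_Tf+\frac{(-1)^m}{(m-1)!}\int_0^Tt^{m-1}aP_{t/2}\,\Delta^mP_{t/2}f\,dt .
\]

At each point the first sum tends to $0$ as $T\to\infty$. To see this, split $f$ into its parts inside and outside the ball $B(o,T^{1/2+\eta})$. By (B), the inner part contributes $O(T^{-(k+1)/2+\alpha(1/2+\eta)})$, which tends to $0$ if $\eta>0$ is small. The outer part contributes $O(T^{-j})$ for every $j$, by \eqref{tail}, Theorem \ref{growth} and the Cauchy--Schwarz inequality.

By (B) and \eqref{tel}, the norm of $aP_{t/2}$ on $\ell^\infty$ is at most $C\min\{t^{-k/2},|g|t^{-(k+1)/2}\}$. Therefore
\[
\|af\|\le C[f]_{H,\alpha}\int_0^\infty t^{\beta/2}\min\{1,|g|t^{-1/2}\}\,\frac{dt}t\le C|g|^\beta[f]_{H,\alpha}.
\]
This means that $[f]_\alpha\le C[f]_{H,\alpha}$.
\end{proof}

\begin{proof}[Proof that $C^\alpha\subset\Lambda_H^\alpha$]
Let $[f]_\alpha\le1$. Lemma \ref{taylor} shows that $f$ has the required growth. Since $\|\Delta^mf\|\le C$, we only need to bound $\Delta^mP_tf$ for large $t$. We use the notation of Section \ref{back}, with $\kappa\ge k$. Two words with the same image in $G$ then have the same image under the projection $\pi$ of Lemma \ref{taylor}.

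Suppose that $y=xh$ belongs to $xN$. Then $h$ permutes the $J$ points of this orbit, so $xh^{J!}=x$. There are polynomials $A_1,A_2$ such that
\[
z-1=(z^{J!}-1)A_1(z)+A_2(z)(z-1)^{k+1}.
\]
Put $z=h$, apply this to $f$ and evaluate at $x$. The first term vanishes, and Lemma \ref{taylor} bounds the second by $C(1+|h|)^\alpha$. In view of \eqref{diam}, the function $v=\Pi f$ satisfies
\[
\|f-v\|\le Ct^{\alpha/2}.
\]
By (B), $\|\Delta^mP_t(f-v)\|\le Ct^{-m+\alpha/2}$.

For $v$ we use \eqref{transfer} with $a=\Delta^m$. By Lemma \ref{taylor}, the expression in brackets is at most $2\|f-v\|+C(1+|W_t|)^\alpha$. It vanishes except with probability $O(t^{-j})$, for every $j$. So the right side of \eqref{transfer} is $O(t^{-m})$.

Finally, $\sum_g(\Delta^mq_t)(g)\,\pi\hat g=\E\,\pi(\Delta^mW_t)=0$, because $\Delta^m\in I^{k+1}$. Consequently
\begin{align*}
\Big|\sum_g(\Delta^mq_t)(g)\,v(x\hat g)\Big|&\le\sum_g|\Delta^mq_t(g)|\,\big(\|f-v\|+\|(\hat g-\pi\hat g)f\|\big)\\
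&\le C\sum_g|\Delta^mq_t(g)|\,\big(t^{\alpha/2}+(1+|g|)^\alpha\big)\le Ct^{-m+\alpha/2},
\end{align*}
by Lemma \ref{nilkernel}. Thus $[f]_{H,\alpha}\le C$, and the proof of Theorem \ref{main} is complete.
\end{proof}

\section{Applications and examples}\label{sec4}

For $0<b<1$ the fractional Laplacian is the bounded operator on $\ell^\infty(X)$ given by
\[
(-\Delta)^b=c_b\int_0^\infty(1-P_\tau)\,\frac{d\tau}{\tau^{1+b}},\qquad c_b^{-1}=\int_0^\infty(1-e^{-\tau})\,\frac{d\tau}{\tau^{1+b}} .
\]
It satisfies $(-\Delta)^{1-b}(-\Delta)^b=-\Delta$.

\begin{proof}[Proof of Theorem \ref{schauder}]
The definitions give $[u]_{H,\alpha+2}=[\Delta u]_{H,\alpha}$, so (i) follows from Theorem \ref{main}.

For (ii), put $f=(-\Delta)^bu$ and $m=[\alpha/2]+1$. By $(K_2)$, the operator $(1-P_\tau)P_t$ has norm at most $C\min\{1,\tau/t\}$. Hence $(-\Delta)^{1-b}P_t$ has norm at most $Ct^{b-1}$, and
\[
\|\Delta^{m+1}P_{2t}u\|=\|(-\Delta)^{1-b}P_t\,\Delta^mP_tf\|\le Ct^{-(m+1)+\alpha/2+b}[f]_\alpha .
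\]
If $\alpha/2+b>m$, this is the required bound for $[u]_{H,\alpha+2b}$. If $\alpha/2+b<m$, we integrate it from $t$ to $\infty$, using that $\Delta^mP_tu\to0$. In both cases Theorem \ref{main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $L\ge3$. Let $X$ be the free nilpotent group of step $L$ on two generators, and take $z\ne1$ in $\gamma_LX$. Let $\sigma$ be the permutation of $X$ that exchanges $1$ and $z$ and fixes every other point. The frame consists of $\sigma$ and of $n$ copies of each of the two generators, acting by right multiplication.

After a change of time, the Laplacian is $\Delta_0+\lambda\delta_\sigma$, where $\Delta_0$ is the Laplacian of the group and $\lambda=2/n$. Let $\nabla_0$ refer to differences along the two generators. By \eqref{ideal},
\begin{equation}\label{defect}
\|\delta_\sigma f\|\le\|(z-1)f\|\le C\|\nabla_0^Lf\| .
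\end{equation}
For $\|f\|\le1$ put $a_l(t)=\|\nabla_0^lP_tf\|$. Duhamel's formula and Lemma \ref{nilkernel} give
\[
a_l(t)\le C(1+t)^{-l/2}+C\lambda\int_0^t(1+t-\tau)^{-l/2}a_L(\tau)\,d\tau .
\]
For $l\le L$ we have $\int_0^t(1+t-\tau)^{-l/2}(1+\tau)^{-L/2}d\tau\le C(1+t)^{-l/2}$. If $n$ is large, we deduce that $a_l(t)\le C(1+t)^{-l/2}$, first for $l=L$ and then for all $l\le L$. If a difference $D$ contains $\delta_\sigma$, we apply \eqref{defect} at its rightmost occurrence and get $\|DP_tf\|\le Ca_L(t)$. So $(K_l)$ holds for $l\le L$.

The conjugates of $\sigma$ by powers of $z$ exchange $z^i$ and $z^{i+1}$. Hence $\Gamma$ contains all the even, finitely supported permutations of the infinite set $\{z^i:i\in\Z\}$. These form a perfect group, which therefore lies in the image of every $N_\kappa$. So $N_\kappa$ has an infinite orbit, and by normality all its orbits are infinite.
\end{proof}

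\begin{remark}
The bound on displacements cannot be dropped from (C). Let $X=\Z\times\{0,1\}$, let $\sigma_1$ be the shift, and let $\sigma_2$ exchange the two points over $0$. The orbits of each $N_\kappa$ have two points, so $X$ is a double cover of $\Z$. The iterated commutator of $\sigma_2$ with $\kappa$ copies of $\sigma_1$ exchanges the sheets over a nonempty finite set. Its conjugate by $\sigma_1^n$ has length $2n+O(1)$, and moves some point by a distance $2n+O(1)$. Thus (C) fails, and so does the semigroup characterization.
\end{remark}

\end{document}
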